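\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\amp}{\mathrm{amp}}
\newcommand{\cx}{\mathsf{x}}
\newcommand{\cy}{\mathsf{y}}
\newcommand{\cz}{\mathsf{z}}
\newcommand{\cu}{\mathsf{u}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ey}{\mathbf{e}_{\cy}}
\newcommand{\Loop}{\textbf{loop}\ }
\newcommand{\proc}[1]{\textup{\texttt{#1}}}

\title{Coverability in VASS: Breaking the $2^d$ Barrier in Rackoff's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

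\begin{document}
\maketitle

\begin{abstract}
K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and W\k{e}grzycki proved that coverability in a $d$-dimensional Vector Addition System with States (VASS) of unary size $n$ is witnessed by runs of length $n^{2^{\Oh(d)}}$.
Their argument squares the bound with each new counter, and so yields $n^{\Oh(2^d)}$.
We show that one counter is worth strictly less than a squaring: shortest covering runs have length $n^{\Oh(1.852^d)}$, and coverability can be decided within the same time.
In dimension two we obtain $\Oh(n^3\log^2 n)$, which is optimal up to the logarithmic factor.

We also strengthen the lower bound.
We construct instances whose covering runs all have length $n^{\Omega(\alpha^d)}$, where $\alpha=(2+\sqrt7)^{1/3}>1.668$, and we show that the Exponential Time Hypothesis excludes $n^{o(\alpha^d)}$-time algorithms.
The base of the exponent therefore lies between $1.668$ and $1.852$. Its exact value remains open.
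\end{abstract}

\section{Introduction}

A $d$-dimensional Vector Addition System with States ($d$-VASS) is a finite automaton whose transitions add integers to $d$ counters, none of which may become negative.
The \emph{coverability problem} asks whether a given state can be reached with counter values at least as large as prescribed.
It is the standard formulation of safety for Petri nets.

Lipton~\cite{Lipton76} showed that shortest covering runs can have length $n^{2^{\Omega(d)}}$, where $n$ is the unary size of the instance.
Rackoff's argument~\cite{Rackoff78}, as analysed by Rosier and Yen~\cite{RosierY86}, bounds their length by $n^{2^{\Oh(d\log d)}}$.
K\"unnemann, Mazowiecki, Sch\"utze, Sinclair-Banks, and W\k{e}grzycki~\cite[Theorem 3.3]{KMSSW} lowered this to $n^{2^{\Oh(d)}}$.
So in each fixed dimension the length is polynomial in $n$, and the degree of the polynomial grows exponentially with $d$.
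This paper is about the base of that exponential.

The proof in~\cite{KMSSW} is written with base $4$, but its recurrence gives $n^{\Oh(2^d)}$ (Lemma~\ref{lem:thin}).
Base $2$ is built into the method.
A counter is regarded as large once it exceeds the length bound for the smaller counters, and then all configurations without a large counter are counted.
To our knowledge, no smaller base was known.

\begin{description}
\item[Result 1:] Shortest covering runs have length $n^{\Oh(1.852^d)}$ (Theorem~\ref{thm:upper}).
Coverability is decidable in $n^{\Oh(1.852^d)}$ time (Corollary~\ref{cor:algorithm}).
\end{description}

The same proof settles the first dimension in which counting configurations is wasteful.
For $d=2$, counting gives $\Oh(n^4)$.

\begin{description}
\item[Result 2:] In dimension two, the worst-case length is $\Omega(n^3)$ and $\Oh(n^3\log^2n)$ (Corollary~\ref{cor:two}).
\end{description}

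In the other direction, Lipton's construction spends several counters on each squaring.
The most economical construction of this kind that we know, due to Yap~\cite{Yap91}, spends two, which corresponds to base $\sqrt2$.
We raise the base to $\alpha=(2+\sqrt7)^{1/3}>1.668$.

\begin{description}
\item[Result 3:] Shortest covering runs can have length $n^{\Omega(\alpha^d)}$ (Theorem~\ref{thm:lower}).
Under the Exponential Time Hypothesis (ETH), coverability has no $n^{o(\alpha^d)}$-time algorithm (Theorem~\ref{thm:eth}).
\end{description}

\paragraph*{Organisation and Overview}
Section~\ref{sec:upper} proves Results 1 and 2.
A long shortest run soon contains a cycle that increases a single counter $\cy$.
Repeating this cycle until $\cy$ can be ignored gives base $2$ again, so we stop much earlier and use the surplus as credit for editing the rest of the run.
We match each ascent of $\cy$ with the corresponding descent.
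In a constant fraction of the run, we can work with cycles that change only $\cy$ and one other counter.
If the cycles of an ascent and its descent have parallel effects, then they cancel and can be deleted.
If not, they exchange the two counters at different rates, and we can make the other counter large by trading repeatedly.
Both edits use fractional numbers of cycles, and the credit pays for rounding them.

Section~\ref{sec:lower} proves Result 3.
Given programs that count exactly to $C$ and to $T$, we use three new counters to count exactly to about $C^3T^4$.
The previous level lends a fourth counter, because it works correctly even when its last counter holds a small value.
No complement counters are needed, since one final subtraction verifies all the zero-tests.

\paragraph*{Related Work}
Schmitz and Sch\"utze~\cite{SchmitzS24} transferred the bound of~\cite{KMSSW} to the backward coverability algorithm, with a recurrence of the same product form.
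Czerwi\'nski, Guttenberg, Orlikowski, Sinclair-Banks, and Zheng~\cite{CGOSZ26} obtained $n^{2^{\Oh(g)}}$ in terms of the geometric dimension $g$.
Theorem 4.2 of~\cite{KMSSW} excludes $n^{2^{o(d)}}$ time under ETH.
It has also been quoted as excluding $n^{o(2^d)}$ time~\cite[Section 1]{SchmitzS24}, but Result 1 provides such an algorithm.
In commutative algebra, Lazard~\cite{Lazard92} obtained a base below $2$ for the analogous degree bounds on syzygies.

Several of our tools have known origins.
Lemmas~\ref{lem:rackoff} and~\ref{lem:thin} are from~\cite{Rackoff78} and~\cite{KMSSW}.
Cancelling ascents against descents adapts hill-cutting for one-counter automata~\cite{ValiantP75}.
We round with the linear dependence argument of B\'ar\'any and Grinberg~\cite{BaranyG81}.
The lower bound keeps Lipton's recursive structure and uses weak multiplication as in~\cite{HopcroftP79}.
Postponing zero-tests to a final check is an idea from lower bounds for reachability~\cite{CLLLM21,CzerwinskiO21}.

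\section{Preliminaries}

A \emph{$d$-VASS} has a finite set $Q$ of states and a finite set of transitions in $Q\times\Z^d\times Q$.
A \emph{configuration} is a pair $q(\mathbf v)\in Q\times\N^d$.
A transition $(p,\mathbf x,q)$ gives a step from $p(\mathbf v)$ to $q(\mathbf v+\mathbf x)$ whenever both are configurations.
A \emph{run} $\pi$ is a sequence of consecutive steps, and its \emph{length} $|\pi|$ is their number.
A run \emph{covers} $q(\mathbf t)$ if it ends in some $q(\mathbf t')$ with $\mathbf t'\ge\mathbf t$.
Let $\|\mathbf x\|=\max\{1,\|\mathbf x\|_\infty\}$.
As in~\cite{KMSSW}, the \emph{size} of an instance is $|Q|$ plus the norms of all updates, of the initial vector, and of the target vector.
Logarithms have base $2$ unless indicated. Implied constants are absolute unless a subscript shows a dependence.

A VASS is \emph{unary} if its updates lie in $\{-1,0,1\}^d$.
Given a target state, let $\dist(c)$ be the least length of a run from the configuration $c$ to that state, or $\infty$ if there is none.
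Let $L_d(n)$ be the supremum of the finite values of $\dist(c)$ over all unary $d$-VASS with at most $n$ states, all target states, and all $c$.
Every positive instance of size $n$ has a covering run of length at most $L_d(n)$.
To see this, add a last transition that subtracts the target vector, and split each update into unit steps that move every counter monotonically.

We fix $n\ge2$, write $L_k=L_k(n)$, and set $L_{-1}=1$.
The sequence $L_k$ is non-decreasing, and $L_0=n-1$.

\begin{lemma}[cf.~\cite{Rackoff78}]\label{lem:rackoff}
Let $k<d$, and let $c,c'$ be configurations with the same state and $\dist(c)<\infty$.
If at most $k$ counters of $c'$ are less than $L_k$, and $c'\ge c$ on these counters, then $\dist(c')\le L_k$.
\end{lemma}
\begin{proof}
After projecting onto these counters, the target is reachable from $c'$, and so it is reachable within $L_k$ steps.
The other counters cannot become negative in $L_k$ steps.
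\end{proof}

Following~\cite{KMSSW}, call a vector in $\N^m$ \emph{thin} if its entries, in increasing order, are less than $L_0,\dots,L_{m-1}$ respectively.
The thin vectors form a downward-closed set of size at most $m!\,L_0\cdots L_{m-1}$.
If a vector is not thin, then for some $k<m$ at most $k$ of its entries are less than $L_k$.

\begin{lemma}[cf.~{\cite[Claims 3.7 and 3.8]{KMSSW}}]\label{lem:thin}
$L_d\le 2\,d!\,n\,L_0\cdots L_{d-1}$. Consequently $L_d\le n^{\Oh(2^d)}$.
\end{lemma}
\begin{proof}
A shortest run repeats no configuration.
By Lemma~\ref{lem:rackoff}, it ends within $L_{d-1}$ steps of its first configuration whose vector is not thin.
This gives the inequality, and hence $\log_nL_d\le\sum_{k<d}\log_nL_k+\Oh(d^2+1)$.
\end{proof}

\section{Improved Bounds on the Length of Covering Runs}\label{sec:upper}

Let $\beta_0=1.8516\ldots$ be the largest real root of $x^4-x^3-4x+2$.

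\begin{theorem}\label{thm:upper}
For every $\beta>\beta_0$ there is a constant $A$ such that $L_d(n)\le n^{A\beta^d}$ for all $d\ge0$ and $n\ge2$.
\end{theorem}

A run of length at most $\ell$ can be guessed in $\Oh(d\log(n\ell))$ space, or found by graph search in $(n\ell)^{\Oh(d)}$ time.
Choosing $\beta<1.852$ absorbs the factor $d$.

\begin{corollary}\label{cor:algorithm}
Coverability in $d$-VASS is decidable in non-deterministic $\Oh(1.852^d\log n)$ space and in deterministic $n^{\Oh(1.852^d)}$ time.
\end{corollary}

For the rest of the section, fix $d\ge2$, a unary $d$-VASS with at most $n$ states, and a target state. Put
\[
E=d!\,n\,L_0\cdots L_{d-3},\qquad M=L_{d-2},\qquad K=L_{d-3},
\]
where the product is empty for $d=2$.
Lemma~\ref{lem:thin} gives
\begin{equation}\label{eq:crude}
K\le M\le E,\qquad L_{d-1}\le EM,\qquad L_d\le 2E^2M^2.
\end{equation}
Theorem~\ref{thm:upper} will follow from an improvement of the last inequality.

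\begin{lemma}\label{lem:recurrence}
$L_d=\Oh\bigl(d^2E^2(M\log^2E+K^2)\bigr)$.
\end{lemma}

The main step is that a moderate surplus on any one counter shortens a long run by a constant factor.
We write $\ey$ for the unit vector of a counter $\cy$.

\begin{lemma}\label{lem:speedup}
There are integers $S=\Oh(d^2E\log E)$ and $\tau_0=\Oh\bigl(d^2E^2(M\log E+K^2)\bigr)$ such that, for every counter $\cy$ and every configuration $c$ with $\tau_0\le\dist(c)<\infty$,
\[
\dist\bigl(c+(S+M)\ey\bigr)\le\tfrac{299}{300}\,\dist(c).
\]
\end{lemma}

We take the constants in $S$ and $\tau_0$ sufficiently large, and assume for a contradiction that the lemma fails for $c$ and $\cy$.
Name the other counters $\cx_1,\dots,\cx_{d-1}$.
Let $\pi=(c_0,\dots,c_\tau)$ be a shortest run from $c$ to the target.
By~\eqref{eq:crude}, $\log\tau=\Oh(\log E)$.
A \emph{credit run} is like a run from $c$, except that $\cy$ may go down to $-S$.
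A configuration is \emph{$j$-thin} if the values of $(\cx_i)_{i\ne j}$ form a thin vector in $\N^{d-2}$.

\begin{claim}\label{clm:win}
Suppose that a credit run of length at most $2\tau/3$ ends in $c_t+\sigma$, where $\sigma$ is non-negative on $\cx_1,\dots,\cx_{d-1}$.
Then these counters form a thin vector in $c_t+\sigma$.
In particular they are all less than $M$, and if $\sigma[\cx_j]\ge K$ then $c_t$ is $j$-thin.
\end{claim}
\begin{proof}
Otherwise, add $S+M$ to $\cy$ throughout and apply Lemma~\ref{lem:rackoff} with some $k\le d-2$.
The target is reached within $2\tau/3+M$ steps, contrary to our assumption.
For the last statement, an entry of value at least $K$ in a thin vector in $\N^{d-1}$ is its largest entry, and removing the largest entry leaves a thin vector.
\end{proof}

\subsection*{Decomposing the Run}

Let $B=10^5dE^2M$, and let $\pi'$ be the longest prefix of $\pi$ whose length is a multiple of $2B$ and at most $\tau/3$.
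Along $\pi'$ we have $\cy<EM$, since otherwise Lemma~\ref{lem:rackoff} with $k=d-1$ gives $\tau\le\tau/3+EM$.
By Claim~\ref{clm:win}, each configuration of $\pi'$ is $j$-thin for some $j$.

The \emph{$j$-state} of a $j$-thin configuration consists of $j$, its state, and the values of $(\cx_i)_{i\ne j}$.
Over all $j$ together there are at most $E$ such objects.
A \emph{$j$-cycle} is a non-empty segment of $\pi'$ between two configurations with the same $j$-state.
It changes only $\cx_j$ and $\cy$, and we write its effect as a pair $(a,b)$.
A cycle is \emph{short} if its length is at most $E$.
Any $E$ consecutive steps of $\pi'$ contain a short cycle. Moreover,
\begin{equation}\label{eq:signs}
\text{no cycle has $a\le0$ and $b\le0$, and no short cycle has $a\ge0$ and $b>0$.}
\end{equation}
Indeed, a cycle of the first kind could be deleted from $\pi$.
One of the second kind could be repeated $EM$ times, giving $\tau\le\tau/3+E^2M+EM$.

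Divide $\pi'$ into \emph{blocks} of length $B$, and let $h=2E$.
Cut each block at the first time that $\cy$ is a multiple of $h$, and then whenever $\cy$ reaches a multiple of $h$ different from its value at the previous cut.
The non-empty pieces are called \emph{windows}.
Within a window, any two values of $\cy$ differ by less than $2h$.
Except possibly for the first and last of its block, each window takes $\cy$ from some $kh$ to $(k+1)h$, or from $(k+1)h$ to $kh$.
We call it an \emph{ascent} or a \emph{descent} of \emph{level} $k$, respectively.

Ascents and descents of a given level alternate within a block.
An ascent and the next descent of the same level in its block, if there is one, form a \emph{pair}.
The pair is \emph{open} from the end of its ascent to the start of its descent.
We use three immediate properties.
\begin{itemize}
\item From the start to the end of a pair of level $k$ we have $\cy>(k-1)h$. Inside its two windows we have $\cy<(k+2)h$.
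\item The pairs that are open at a cut with $\cy=kh$ have distinct levels below $k$, and their ascents occur in increasing order of level. No pair is open at the boundary of a block.
\item A block has at most $M+2$ unpaired windows, because there are at most $M/2$ levels.
\end{itemize}

\begin{definition}[Pure Group]
A \emph{group} $G$ is a pair or an unpaired window, and $|G|$ is the total length of its windows.
It is \emph{pure} if, for some $j$, all configurations in its windows are $j$-thin.
We fix one such $j$ and call it the \emph{type} of $G$ and of its windows.
\end{definition}

\begin{claim}\label{clm:pure}
The pure groups have total length at least $\tau/8$.
\end{claim}
\begin{proof}
Each half of $\pi'$ consists of whole blocks and has length at least $\tau/7$.
If the second half is $j$-thin throughout for some $j$, we are done.
So assume that, for every $j$, it contains a configuration that is not $j$-thin.

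Then at most $K$ configurations of the first half share both a $j$-state and a value of $\cy$.
Otherwise~\eqref{eq:signs} yields a $j$-cycle of effect $(a,0)$ with $a\ge K$.
Doubling it and continuing into the second half contradicts Claim~\ref{clm:win}.
Put $Y=(d+1)KE+3h$.
It follows that at most $EKY=\Oh(dE^2K^2)$ configurations of the first half have $\cy<Y$.

Now let $G$ be a group outside the first block that contains a configuration with $\cy\ge Y$.
From the start to the end of $G$ we have $\cy\ge(d+1)KE$.
Hence $\cy\ge KE$ during the $dKE$ steps preceding $G$.
These steps contain $dK$ non-overlapping short cycles, and $K$ of them are $j$-cycles for the same $j$.
By~\eqref{eq:signs}, each has $a\ne0$.
Among these $K$ cycles, double those with $a>0$ and delete those with $a<0$.
This never lowers $\cx_j$, lowers $\cy$ by at most $KE$, and raises $\cx_j$ by at least $K$ throughout $G$.
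By Claim~\ref{clm:win}, $G$ is pure.
So the pure groups have total length at least $\tau/7-B-EKY\ge\tau/8$.
\end{proof}

For a pure group $G$ of type $j$, let $D(G)\subseteq\Z^2$ consist of $(0,0)$ and the effects of all $j$-cycles that lie within a window of $G$.
These effects satisfy $|a|<M$ and $|b|<4E$.
Call $G$ \emph{flat} if $D(G)$ is contained in a line, and \emph{skew} otherwise.

\begin{claim}\label{clm:det}
If $G$ is flat, then $|G|\le16E^2$.
If $G$ is skew, then there are $(a,b),(a',b')\in D(G)$ with $ab'-a'b\ge|G|/(18E)$.
\end{claim}
\begin{proof}
Some window of $G$ visits some $j$-state more than $|G|/(2E)$ times.
These visits are distinct configurations, so $|D(G)|>|G|/(2E)$.
A line contains at most $8E$ integer points with $|a|<M$ and $|b|<4E$, which proves the first part.

For the second part, choose $\mathbf u,\mathbf v\in D(G)$ maximising $\Delta=\det(\mathbf u,\mathbf v)$.
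By Cramer's rule, $D(G)$ is contained in $\{s\mathbf u+t\mathbf v:|s|,|t|\le1\}$.
This set meets each of the $\Delta$ cosets of $\Z\mathbf u+\Z\mathbf v$ in $\Z^2$ in at most nine points.
Thus $\Delta\ge|D(G)|/9$.
\end{proof}

\subsection*{Editing the Run Fractionally}

Let $W$ be a window of type $j$.
A \emph{variant} of $W$ is obtained by choosing non-overlapping $j$-cycles in $W$, possibly none, and deleting or doubling each of them.
Its \emph{offsets} $\mathbf o_0=\mathbf 0,\mathbf o_1,\dots,\mathbf o_r$ are the partial sums of the effects of these cycles, with deleted cycles counted negatively.
Every configuration of the variant is a configuration of $W$ shifted by an offset.
The \emph{change} of the variant is the vector in $\Z^{d+1}$ formed by $\mathbf o_r$ and the change in length.
A variant is \emph{tame} if all its offsets satisfy $|\mathbf o_i[\cy]|\le5E$.
Let $\amp(W)\le|W|$ be the largest value of $|\mathbf o_i[\cx_j]|$ over the offsets of all tame variants.

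We also need one variant that need not be tame, the \emph{boost} of $W$.
Take a tame variant with $\mathbf o_s[\cx_j]=\amp(W)$ for some $s$, exchanging deletions and doublings if necessary.
Choose $q\le s$ minimising $\mathbf o_q[\cx_j]$, and keep only the edits numbered $q+1,\dots,s$.
On $\cx_j$, the offsets of the boost are non-negative and the last is at least $\amp(W)$.
On $\cy$, they have absolute value at most $10E=5h$.

\begin{definition}[Plan]
Let $W_1,\dots,W_m$ be the windows of $\pi'$.
A \emph{plan} assigns to each $W_i$ a vector $\mathbf f_i$ that is one half of a convex combination of changes of tame variants of $W_i$.
Outside pure groups, $\mathbf f_i=\mathbf 0$.
Write $\mathbf F_p=\mathbf f_1+\dots+\mathbf f_p$, and let $y_p$ be the value of $\cy$ at the end of $W_p$.
The plan is \emph{feasible} if $\mathbf F_p[\cx_j]>-1$ and $\mathbf F_p[\cy]\ge-y_p$ for all $p$ and $j$.
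\end{definition}

\begin{claim}\label{clm:round}
Given a feasible plan, one can replace windows of $\pi'$ by variants so as to obtain a credit run whose total change $\sigma$ satisfies
\[
\sigma[\cx_j]\ge\mathbf F_m[\cx_j]\ \text{ for all }j,\qquad
\sigma[\cy]\ge\mathbf F_m[\cy]-S,\qquad
\sigma[\mathrm{len}]\le\mathbf F_m[\mathrm{len}]+\Oh(wd^2\log E).
\]
Here $w$ is the greatest length of a window with $\mathbf f_i\ne\mathbf 0$.
This credit run has length at most $2\tau/3$.
\end{claim}
\begin{proof}
Windows with $\mathbf f_i=\mathbf 0$ are left unchanged.
Any other window $W$ of type $j$ with $\amp(W)\ge1$ has the \emph{class} $(j,\lfloor\log\amp(W)\rfloor)$.
We boost the first $8d+12$ windows of each class, or all of them if there are fewer.
There are $\Oh(d^2\log E)$ boosts.
A boost in class $(j,k)$ exceeds the planned change of $\cx_j$ by at least $\amp(W)/2\ge2^{k-1}$.

The remaining windows with $\mathbf f_i\ne\mathbf 0$ are \emph{rounded} from left to right, as in~\cite{BaranyG81}.
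For each one processed so far, we maintain a convex combination $\mathbf g_i$ of changes of its tame variants, so that $\sum\mathbf g_i=\sum\mathbf f_i$ over these windows.
A combination is \emph{settled} if it uses a single variant, and it is then never altered.
A new window enters with $\mathbf g_i=\mathbf f_i$.
While $d+2$ combinations are unsettled, pick two variants of positive weight in each.
The $d+2$ differences of their changes are linearly dependent.
We can therefore shift weight between the chosen variants, preserving the sum, until some weight becomes zero.
Combinations that are still unsettled after the last window are settled arbitrarily.
For every $p$, the total rounding error on $W_1,\dots,W_p$ is then a sum of at most $d+1$ terms.
Each term is a difference of two convex combinations for a single rounded window $W_i$ with $i\le p$.

We check that the chosen variant of $W_{p+1}$ can be executed.
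Fix $j$, and let $k$ be the largest number such that a rounded window of class $(j,k)$ occurs among $W_1,\dots,W_{p+1}$.
If there is none, then $\cx_j$ has suffered no rounding error and no negative offset.
Otherwise, the boosts of this class lie among $W_1,\dots,W_p$ and have gained at least $(2d+3)2^{k+1}$ over the plan.
The rounding error costs at most $(2d+2)2^{k+1}$, and an offset in $W_{p+1}$ costs at most $2^{k+1}$.
In both cases, the shift of $\cx_j$ throughout $W_{p+1}$ is at least $\mathbf F_p[\cx_j]>-1$.
Being an integer, it is non-negative.

On $\cy$, each boost, error term, and offset contributes $\Oh(E)$.
So the shift of $\cy$ throughout $W_{p+1}$ is within $\Oh(d^2E\log E)$ of $\mathbf F_p[\cy]$.
Since $\cy$ varies by less than $2h$ in $W_{p+1}$, feasibility keeps it above $-S$.
The same estimates after the last window give the first two inequalities.
Each boost and each error term contributes $\Oh(w)$ to the length, which gives the third.
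Finally, a variant is at most twice as long as its window.
\end{proof}

\subsection*{Flat Groups and Skew Groups}

\begin{claim}\label{clm:flat}
The flat pairs have total length less than $\tau/20$.
\end{claim}
\begin{proof}
Consider a flat pair $G$ of type $j$, with ascent $W$ and descent $W'$.
Erase cycles from $W$ by repeatedly jumping to the last visit in $W$ of the current $j$-state and then taking one step.
Fewer than $E$ steps remain, so this variant is tame.
As $|W|\ge2E$, it deletes at least half of $W$.
The deleted cycles have a total effect $(a,b)$ with $E<b<3E$.
In $W'$, the same procedure deletes a total effect $(a',b')$ with $E<-b'<3E$.

By flatness, $a/b=a'/b'$.
Also, $W$ contains a short $j$-cycle, whose effect is a non-zero multiple of $(a,b)$.
By~\eqref{eq:signs}, this forces $a<0$.
Give the two variants the weights $E/(2b)$ and $E/(2|b'|)$, which lie between $1/6$ and $1/2$.
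Their planned changes to the counters cancel, and the planned length falls by at least $|G|/12$.
While the pair is open, it raises $\cx_j$ and lowers $\cy$ by $E/2$.

Do this for all flat pairs.
At most $k$ pairs are open at a cut with $\cy=kh$, so the plan is feasible.
Apply Claim~\ref{clm:round}, where $w\le16E^2$ by Claim~\ref{clm:det}.
As $\mathbf F_m$ vanishes on the counters, the credit run can be continued along the rest of $\pi$.
If the claim were false, it would reach the target within
\[
\tau-\tau/240+\Oh(d^2E^2\log E)\le\tfrac{299}{300}\tau
\]
steps, contrary to our assumption.
\end{proof}

\begin{claim}\label{clm:skew}
The skew groups have total length less than $\tau/20$.
\end{claim}
\begin{proof}
We first show that, at any cut, the ascents $W$ of the open pairs of a given type $j$ satisfy
\begin{equation}\label{eq:exposure}
\sum\amp(W)<5M.
\end{equation}
Otherwise, those whose levels lie in some residue class modulo $5$ contribute at least $M$.
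Boost these windows and stop at the cut.
The $i$-th of them has level at least $5(i-1)$, so $\pi'$ has $\cy>(5i-6)h$ from its start until the cut.
The first $i$ boosts lower $\cy$ by at most $5ih$.
As $S\ge6h$, we obtain a credit run that raises $\cx_j$ by at least $M$.
This contradicts Claim~\ref{clm:win}.

Now let $G$ be a skew group of type $j$, and let $0<\eta\le1$.
Take cycles with effects $(a,b)$ and $(a',b')$ from Claim~\ref{clm:det}.
Plan to add $\eta b'/(16E)$ copies of the first and $-\eta b/(16E)$ copies of the second, where a negative number means deletion.
This is allowed because both numbers have absolute value at most $\eta/4$, and editing a single cycle is tame.
We call it \emph{using $G$ with stake $\eta$}.
In total, $\cy$ is unchanged and $\cx_j$ increases by
\[
\frac{\eta(ab'-a'b)}{16E}\ge\frac{\eta|G|}{288E^2}.
\]
If $G$ is a pair with ascent $W$, then while it is open it lowers $\cy$ by at most $E$ and $\cx_j$ by at most $\eta\,\amp(W)/2$.

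Suppose that the claim is false.
Then at least $\tau/(25B)$ blocks each contain skew groups of total length at least $B/100$.
Let $r=\lceil\log(3M)\rceil$.
Since $\tau\ge25dB(r+1)$, there are a type $j$ and $r+1$ blocks, in each of which the skew groups of type $j$ have total length at least $B/(100d)=1000E^2M$.
Number these blocks $0,\dots,r$ in order.
In block $i$, use all skew groups of type $j$ with stake $\eta_i=2^{i-r}$.
Then block $i$ gains at least $3M\eta_i$ on $\cx_j$.

The blocks before block $i$ have gained at least $3M(\eta_i-\eta_0)$.
By~\eqref{eq:exposure}, the pairs open at any cut of block $i$ cost less than $3M\eta_i$.
So the planned shift of $\cx_j$ always exceeds $-3M\eta_0\ge-1$.
The condition on $\cy$ holds as in Claim~\ref{clm:flat}, so the plan is feasible.
Claim~\ref{clm:round} now gives a credit run that raises $\cx_j$ by at least $3M$, contradicting Claim~\ref{clm:win}.
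\end{proof}

We can now prove the statements from the beginning of the section.

\begin{proof}[Proof of Lemma~\ref{lem:speedup}]
In each block, the flat unpaired windows have total length at most $16E^2(M+2)\le B/1000$.
By Claims~\ref{clm:flat} and~\ref{clm:skew}, the pure groups therefore have total length less than $\tau/10+\tau/1000$.
This contradicts Claim~\ref{clm:pure}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recurrence}]
Consider a shortest run to the target of length $\ell>EM+M$.
By Lemma~\ref{lem:rackoff}, the $d-1$ smallest counters form a thin vector in each of its first $EM+1$ configurations.
For these configurations, there are at most $d!\,n\,L_0\cdots L_{d-2}=EM$ choices of the state, the index of a largest counter, and the values of the other counters.
So two of them differ only on one counter $\cy$.
Call the earlier one $c$.
The later one is larger, as otherwise the run could be shortened.
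Repeating the segment between them shows that, for every $s\in\N$,
\[
\ell\le(s+1)EM+\dist(c+s\ey).
\]
By~\eqref{eq:crude}, $\dist(c)\le2E^4$.
After $\Oh(\log E)$ applications of Lemma~\ref{lem:speedup} we have $\dist(c+s\ey)\le\tau_0$, with $s=\Oh(d^2E\log^2E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume $\beta\le2$. Let $e_k=\log_nL_k$.
Lemma~\ref{lem:thin} gives $\log E=\Oh(2^d\log n)$.
So Lemma~\ref{lem:recurrence} yields, for $d\ge3$,
\[
e_d\le2\sum_{k=0}^{d-3}e_k+\max\{e_{d-2},\,2e_{d-3}\}+\Oh(d^2).
\]
If $e_k\le A\beta^k$ for all $k<d$, the right-hand side is at most $\theta A\beta^d+\Oh(d^2)$, where
\[
\theta=\frac{2}{\beta^2(\beta-1)}+\frac{2}{\beta^3}.
\]
Since $\beta>\beta_0$, we have $\theta<1$.
The induction therefore goes through for sufficiently large $A$, and Lemma~\ref{lem:thin} supplies the cases $d\le2$.
\end{proof}

\begin{corollary}\label{cor:two}
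$L_2(n)=\Omega(n^3)$ and $L_2(n)=\Oh(n^3\log^2n)$.
\end{corollary}
\begin{proof}
The upper bound is Lemma~\ref{lem:recurrence} with $E=2n$, $M=n-1$, and $K=1$.
For the lower bound, put three parts in sequence: a cycle of length $n$ that adds $1$ to $\cx$, a cycle that subtracts $n$ from $\cx$ and adds $1$ to $\cy$, and a path that subtracts $n$ from $\cy$.
This VASS has size $\Oh(n)$.
From zero counters, reaching its end requires $n^2$ iterations of the first cycle.
\end{proof}

\section{Length and Conditional Time Lower Bounds for Coverability}\label{sec:lower}

Let $t_{-1}=t_0=1$ and $t_i=4t_{i-1}+3t_{i-2}$.
By induction, $t_i\ge(2+\sqrt7)^i=\alpha^{3i}$.

\begin{theorem}\label{thm:lower}
For all $i\ge0$ and $n\ge2$, there is a positive instance of coverability in dimension $3i+2$, of size $\Oh_i(n\log^in)$, in which every covering run has length at least $n^{t_i}$.
Hence $L_d(n)\ge n^{\Omega(\alpha^d)}$ for every $d\ge2$ and all $n$ sufficiently large in terms of $d$.
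\end{theorem}

We describe unary VASS as counter programs.
These are built from increments and decrements using sequencing and \textbf{loop}, which repeats its body any number of times, possibly zero.
A run is \emph{complete} if it reaches the end of the program.

Level $0$ has one counter $\cz_0$, and each level $i\ge1$ has three counters $\cx_i,\cy_i,\cz_i$.
Put $T_{-1}=T_0=n$. Either number can be added to or subtracted from a counter by $n$ unit steps.
The next lemma defines the later numbers $T_i$.
For $i\ge1$, a valuation is \emph{$i$-clean} if $\cz_i<2000\,T_{i-1}$ and all other counters of level at most $i$ are zero.

\begin{lemma}\label{lem:count}
For each $i\ge1$ there is an integer $T_i$, with $T_{i-1}^4T_{i-2}^3\le T_i\le1800\,T_{i-1}^4T_{i-2}^3$, such that the following holds.
Let $\cc$ be a counter outside levels $0,\dots,i$.
For each sign there is a program $\cc\pm T_i$ that uses only $\cc$ and these levels.
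From an $i$-clean valuation, it has a complete run if and only if the value of $\cc\pm T_i$ is non-negative.
Every such complete run changes $\cc$ by $\pm T_i$ and restores all other counters.
The program has size $\Oh_i(n\log^in)$ and can be constructed in time polynomial in its size.
\end{lemma}
\begin{proof}
We proceed by induction on $i$. Write
\[
T=T_{i-1},\quad C=T_{i-2},\quad P=100C,\quad V=3PT^2,\qquad
\cz=\cz_{i-1},\quad\cx=\cx_i,\quad\cy=\cy_i.
\]
We regard $\cu=\lfloor\cz_i/(2000T)\rfloor$ as a fourth counter.
It is incremented or decremented by $2000$ calls of $\cz_i\pm T$, which preserves the remainder of $\cz_i$.
Initially $\cz=\cx=\cy=\cu=0$.

An \emph{update} such as $(\cx-1,\ \cy+9T-4,\ \cu+1)$ stands for a constant number of unit steps and calls to earlier programs, with all additions performed first.
Multiples of $C$ are applied only to $\cz$.
These calls are correct because the levels below $i-1$ are zero between calls.
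Multiples of $T$ are never applied to $\cz$, and these calls are correct as long as $\cz<2000C$.
We verify this condition below.

\subparagraph*{Rounds}
Define the \emph{value} $\Psi=3T^2\cz+T\cx+\cy+\cu$.
The main subprocedure, a \emph{round}, is shown in Table~\ref{tab:round}.
Each line carries weights $(w_1,w_2,w_3,w_4)$, which define the \emph{weighted sum} $w_1T^2\cz+w_2T\cx+w_3\cy+w_4\cu$.
After line 12 the weights are $(3,1,1,1)$, so the weighted sum is then $\Psi$.
The weights are used only in the analysis.

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{r|l|l|c|l}
 & Instructions & Weights & Tested & $(\cz,\cx,\cu)$ afterwards\\\hline
1 & \Loop $(\cy-1,\ \cu+1)$ & $27,9,9,9$ & $\cy$ & $(a,\ b,\ V-3aT^2-bT)$\\
2 & \Loop $(\cy+9,\ \cu-1)$ & $27,9,1,9$ & $\cu$ & $(a,\ b,\ 0)$\\
3 & \Loop $(\cz-1,\ \cx+3T,\ \cy-5,\ \cu+1)$ & $27,9,1,5$ & $\cz$ & $(0,\ b+3aT,\ a)$\\
4 & $(\cz+P)$; \Loop $(\cz-1,\ \cx+2T)$ & $18,9,1,5$ & $\cz$ & $(0,\ b+3aT+2PT,\ a)$\\
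5 & \Loop $(\cz+5,\ \cx-5T,\ \cy+5,\ \cu-1)$ & $9,9,1,5$ & $\cu$ & $(5a,\ b',\ 0)$\\
6 & \Loop $(\cx-1,\ \cy+9T-4,\ \cu+1)$ & $9,9,1,4$ & $\cx$ & $(5a,\ 0,\ b')$\\
7 & \Loop $(\cx+7,\ \cy-21T+4,\ \cu-1)$ & $9,3,1,4$ & $\cu$ & $(5a,\ 7b',\ 0)$\\
8 & \Loop $(\cz-5,\ \cx+15T,\ \cy-3,\ \cu+1)$ & $9,3,1,3$ & $\cz$ & $(0,\ 7b+aT+14PT,\ a)$\\
9 & \Loop $(\cz+1,\ \cx-2T)$; then $(\cz-7P)$ & $6,3,1,3$ & $\cz$ & $(0,\ 7b+aT,\ a)$\\
10 & \Loop $(\cz+1,\ \cx-T,\ \cy+3,\ \cu-1)$ & $3,3,1,3$ & $\cu$ & $(a,\ 7b,\ 0)$\\
11 & \Loop $(\cx-7,\ \cy+21T-2,\ \cu+1)$ & $3,3,1,2$ & $\cx$ & $(a,\ 0,\ b)$\\
12 & \Loop $(\cx+1,\ \cy-T+2,\ \cu-1)$ & $3,1,1,2$ & $\cu$ & $(a,\ b,\ 0)$
\end{tabular}
\caption{A round. The last column describes the lossless run from $(\cz,\cx,\cu)=(a,b,0)$ and $\Psi=V$, where $b'=b+2(P-a)T$.}
\label{tab:round}
\end{table}

The weighted sum starts at $9\Psi$, and every loop body preserves it.
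The update $\cz+P$ adds $6V$, and $\cz-7P$ subtracts $14V$.
At the end of each line exactly one weight decreases, namely that of the \emph{tested} counter.
So the value $\Psi'$ after the round satisfies
\begin{equation}\label{eq:value}
\Psi'-V\le9(\Psi-V).
\end{equation}
Equality holds if and only if each tested counter is zero at the end of its line.
We then call the run of the round \emph{lossless}.
If $\Psi\le V$ at the start, the weighted sum never exceeds $15V$, so $\cz\le15P$ between updates.

Suppose that a round starts with $(\cz,\cx,\cu)=(a,b,0)$ and $\Psi=V$.
In a lossless run, the tested counter determines the number of iterations of each loop.
This gives the last column of the table, so a lossless run restores all four counters.
Such a run exists if $a\le C$ and $b\le6CT$.
Indeed, the entries of the last column are then non-negative.
The weighted sum determines $\cy$, and at the end of each of lines 2 to 12 it gives
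\[
\cy\ge V-32aT^2-21bT\ge142\,CT^2.
\]
Counters change linearly along a loop, so they are non-negative throughout.

We use four modifications of the round, all analysed with the same weights.
\begin{itemize}
\item \proc{Tick} also performs $\cc\pm T$ in each iteration of line 1.
\item \proc{Double} uses $(\cx+2,\ \cy-2T+2,\ \cu-1)$ in line 12. Its lossless run ends in $(a,2b,0)$.
\item \proc{ZeroZ} omits the loop of line 3, so a lossless run additionally requires $a=0$.
\item \proc{ZeroX} omits the loop of line 11, so a lossless run additionally requires $b=0$.
\end{itemize}

\subparagraph*{The program}
Let $\proc{UpZ}=(\cz+1,\ \cx-3T)$ and $\proc{UpX}=(\cx+1,\ \cy-T)$, and let \proc{DownZ} and \proc{DownX} be their inverses.
All four preserve $\Psi$.
Let \proc{Load} be the sequence of $\Oh(\log T)$ copies of \proc{Double} and \proc{UpX} that takes $\cx$ from $0$ to $3CT$ by following its binary expansion.
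The program $\cc\pm T_i$ is as follows.
\begin{enumerate}
\item $(\cz+P)$; \Loop \proc{DownZ}; \Loop \proc{DownX}; \proc{ZeroZ}; \proc{ZeroX}
\item \proc{Load}; \Loop \proc{UpZ}; \proc{ZeroX}
\item \Loop $\{$\proc{Load}; \proc{DownZ}; \Loop $\{$\proc{DownX}; \proc{Tick}$\}$; \proc{ZeroX}$\}$; \proc{ZeroZ}
\item \Loop \proc{UpX}; \Loop \proc{UpZ}; $(\cz-P)$
\end{enumerate}

Consider a complete run.
Its first update sets $\Psi=V$.
By~\eqref{eq:value} and induction along the run, we have $\Psi\le V$ outside rounds and $\cz\le15P$ between updates.
During an update, $\cz\le16P<2000C$, so every call to an earlier program is correct.

By~\eqref{eq:value}, once $\Psi$ falls below $V$ it never recovers.
But the last update requires $\cz\ge P$, and hence $\Psi\ge V$.
So every round is lossless, and the run ends with $\cz=\cx=\cy=\cu=0$.
In particular, \proc{ZeroZ} and \proc{ZeroX} act as zero-tests.
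Step 1 ends with $(\cz,\cx)=(0,0)$, and step 2 ends with $(\cz,\cx)=(C,0)$.
Step 3 executes \proc{Tick} exactly once for each $(a,b)$ with $0\le a<C$ and $0\le b<3(C+1)T$.
Thus $\cc$ changes by $\pm T_i$, where we define
\[
T_i=T\sum_{a=0}^{C-1}\ \sum_{b=0}^{3(C+1)T-1}\bigl(V-3aT^2-bT\bigr).
\]
There are between $3C^2T$ and $6C^2T$ summands, each between $291CT^2$ and $300CT^2$.
This gives the bounds on $T_i$.

Conversely, the run just described has $a\le C$ and $b\le6CT$ at the start of each round.
So it exists whenever $\cc$ stays non-negative.
Finally, the program contains $\Oh(\log T)=\Oh_i(\log n)$ copies of earlier programs, and $T_i$ is an arithmetic sum that is easy to compute.
The bounds on size and construction time follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Start the program $\cc+T_i$ with all $3i+2$ counters at zero, and take its end as the target.
A complete run exists, and every complete run has length at least $T_i\ge n^{t_i}$.
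For the second statement, take $i=\lfloor(d-2)/3\rfloor$.
Then $t_i\ge\alpha^{d-4}$, and the instance has size at most $n^2$ for large $n$.
\end{proof}

The programs of Lemma~\ref{lem:count} can be called repeatedly, so they also provide zero-tests.

\begin{theorem}\label{thm:eth}
Assuming ETH, there is no $f(d)\cdot n^{o(\alpha^d)}$-time algorithm for coverability in unary $d$-VASS, for any computable function $f$.
\end{theorem}
\begin{proof}
Under ETH, $k$-clique in $k$-partite graphs with $n$ vertices has no $g(k)\cdot n^{o(k)}$-time algorithm for computable $g$~\cite{ChenHKX06} (see~\cite[Theorem 4.1]{KMSSW}).
By~\cite[Lemma 4.3]{KMSSW}, this problem reduces in time polynomial in $n+k$ to reaching a state, from zero counters, in a unary $2$-VASS with zero-tests whose counters are bounded by $\Oh(n^{2k})$.

Take the least $i$ with $t_i\ge3k$, so that $T_i$ exceeds this bound for large $n$.
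Give each of the two counters $\cc$ a complement $\bar\cc$, which is initialised by $\bar\cc+T_i$ and always receives the opposite update.
Replace each zero-test of $\cc$ by $\bar\cc-T_i$ followed by $\bar\cc+T_i$.
By Lemma~\ref{lem:count}, we obtain an equivalent instance of coverability of size $\Oh_k(n^{\Oh(1)})$ in dimension $d=3i+5$.
As $\alpha^d\le\alpha^5t_i=\Oh(k)$, the supposed algorithm would contradict ETH.
\end{proof}

\section{Conclusion}

\paragraph*{Summary}
The worst-case length of shortest covering runs in $d$-VASS lies between $n^{\Omega(1.668^d)}$ and $n^{\Oh(1.852^d)}$.
Under ETH, the same holds for the time complexity of coverability.
So counting thin configurations overestimates the degree of the polynomial by a factor exponential in $d$.
In dimension two, the worst-case length is $n^{3+o(1)}$.

\paragraph*{Open Problems}
We have not determined the optimal base, and we do not claim that either of our constants is tight.
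Writing $\lambda_d=\limsup_{n\to\infty}\log_nL_d(n)$, we do not know whether $\lambda_d^{1/d}$ converges.
The term $K^2$ in Lemma~\ref{lem:recurrence} comes only from Claim~\ref{clm:pure}, where the largest of $\cx_1,\dots,\cx_{d-1}$ may change along the run.
Removing it would lower the base to the real root $1.839\ldots$ of $x^3=x^2+x+1$.
It would also be interesting to obtain a base below $2$ in terms of the geometric dimension.

\end{document}
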